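\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title{The Erd\H{o}s similarity problem in the large for polynomial images and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{externaltheorem}{Theorem}
\renewcommand{\theexternaltheorem}{\Alph{externaltheorem}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{abstract}
Yip recently proved that for every unbounded $A\subset\R$ and every $\epsilon>0$, some set with measure at least $1-\epsilon$ in each unit interval contains no affine copy of $A$. We show that one such set can avoid all the unbounded members of any vector space of functions of countable dimension. In particular, it can avoid all nonconstant polynomial images of $A$, and Yip's theorem holds in $\R^d$ for all invertible affine maps. The key ingredient is a covering theorem for arbitrary systems of linear forms. We also obtain rates for affine copies on the line. For a lacunary sequence, the measure removed from a unit interval beyond the $n$th term can be made at most $1/n$, which is optimal up to a factor $(\log n)^{1+o(1)}$. Finally, we show that linearity is essential: if $\{a_n\}$ grows fast enough, then every set with measure at least $1-\epsilon$ in each unit interval contains a sequence $\{xa_n+t^n\}$ with $x\in[1,2]$ and $t\in[0,1]$.
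\end{abstract}

\maketitle

\section{Introduction}

A set that fills a substantial part of its ambient space can be expected to contain many patterns. For finite patterns on the line this expectation is correct: by the Lebesgue density theorem, a set of positive measure contains an \emph{affine copy} $xA+t$, with $x\neq0$, of each finite set $A$. The \emph{Erd\H{o}s similarity problem} \cite{Erdos} is the conjecture that no infinite set $A$ has this property. Among the known cases are slowly decaying sequences \cite{Falconer,Eigen} and sums of three infinite sets \cite{Bourgain87}. Recent preprints treat geometric progressions \cite{OpenAI,IY} and null sequences whose consecutive ratios are bounded below \cite{JX}. The general case is open.

We study the version of this problem for unbounded patterns, known as the Erd\H{o}s similarity problem \emph{in the large}. A measurable set $S\subset\R$ is called \emph{$(1-\epsilon)$-large} if $|S\cap I|\geq1-\epsilon$ for all intervals $I$ of length $1$. Bradford, Kohut, and Mooroogen \cite{BKM} found $(1-\epsilon)$-large sets with no infinite arithmetic progression. Kolountzakis and Papageorgiou \cite{KP} avoided the affine copies of any given separated sequence of sub-exponential growth, and asked what happens for general sequences. Gao, Mooroogen, and Yip \cite{GMY} handled the sequences whose integer parts have positive upper Banach density, and also, for a restricted range of $\epsilon$, the powers of an algebraic number. Yip \cite[Theorem 1.2]{Yip} then removed all hypotheses on the pattern.

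\begin{externaltheorem}[Yip]\label{thm:yip}
Let $A\subset\R$ be unbounded and let $\epsilon\in(0,1)$. There is a closed $(1-\epsilon)$-large set $S$ that omits infinitely many points of every affine copy of $A$ and satisfies $|[y,y+1]\setminus S|\to0$ as $|y|\to\infty$.
\end{externaltheorem}

The proof relies on the fact that affine copies have only two parameters. Once one point of the copy is fixed, a single parameter remains, and it can be made to run over a circle. A quadratic image of $A$ already has three parameters, as does each coordinate of an affine image of a planar set. Higher-dimensional and nonlinear copies are treated in \cite{KP}, but only under growth restrictions. For the original Erd\H{o}s problem, Burgin and Yip \cite{BY} avoid the polynomial images of certain classes of bounded sets. Theorem~\ref{thm:yip} thus raises two questions.

\begin{question}\label{q:poly}
Does Theorem~\ref{thm:yip} hold for polynomial images, and for affine images in $\R^d$?
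\end{question}

\begin{question}\label{q:rate}
How quickly can $|[y,y+1]\setminus S|$ tend to zero in Theorem~\ref{thm:yip}?
\end{question}

Our main result, proved in Section~\ref{sec:linear}, answers Question~\ref{q:poly} completely. The number of parameters turns out to be irrelevant, provided that they enter linearly.

\begin{thm}\label{thm:main}
Let $V$ be a vector space of real-valued functions on a set $X$, of finite or countable dimension, and let $\epsilon\in(0,1)$. There is a closed $(1-\epsilon)$-large set $S\subset\R$ such that $f(X)\setminus S$ is unbounded for every unbounded $f\in V$. Moreover, $|[y,y+1]\setminus S|\to0$ as $|y|\to\infty$.
\end{thm}

Theorem~\ref{thm:yip} is the case in which $X=A$ and $V$ is the two-dimensional space of affine functions. The space of all polynomials gives the following.

\begin{cor}\label{cor:poly}
Let $k,d\in\N$, $A\subset\R^k$, and $\epsilon\in(0,1)$. There is a closed set $S\subset\R^d$, with measure at least $1-\epsilon$ in every translate of $[0,1]^d$, such that $P(A)\not\subset S$ for every polynomial map $P\colon\R^k\to\R^d$ that is unbounded on $A$. In particular:
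\begin{enumerate}[label=(\alph*)]
\item for every unbounded $A\subset\R$, a single $(1-\epsilon)$-large set contains no image of $A$ under a nonconstant polynomial of any degree;
\item for every unbounded $A\subset\R^d$, a single such set $S\subset\R^d$ contains no set $MA+t$ with $M\in GL_d(\R)$ and $t\in\R^d$.
\end{enumerate}
\end{cor}

\begin{ex}
The real sequences that satisfy some linear recurrence with constant algebraic coefficients, with arbitrary real initial values, form a space of countable dimension. Hence one $(1-\epsilon)$-large set contains no unbounded sequence of this kind. This class includes the arithmetic progressions of \cite{BKM} and the sequences $\{xb^n+t\}$, with $b$ algebraic, of \cite{GMY}.
\end{ex}

We deduce Theorem~\ref{thm:main} from the next statement, which makes no assumption on the position of the linear forms or on the arithmetic of their coefficients.

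\begin{thm}\label{thm:cover}
For all $d\in\N$ and $\delta\in(0,1)$ there is an integer $N=N(d,\delta)$ with the following property. For any nonzero linear forms $\ell_1,\dots,\ell_N$ on $\R^d$, there are open sets $U_1,\dots,U_N\subset\R$, each with measure at most $\delta$ in every unit interval, such that
\[
\R^d=\ell_1^{-1}(U_1)\cup\dots\cup\ell_N^{-1}(U_N).
\]
\end{thm}

For $d=2$, this is essentially what underlies \cite[Lemma 2.1]{Yip}. From that proof we borrow the idea of reserving one form to absorb a small exceptional set; a similar deletion step occurs in \cite{Kolountzakis}. What is new is an induction on the dimension. We show that a covering of a hyperplane persists on the parallel hyperplanes indexed by a Bohr set of bounded rank, and we superimpose many such coverings at independent scales.

In Section~\ref{sec:rate} we turn to Question~\ref{q:rate}. For a sequence $1\leq a_1<a_2<\cdots$ tending to infinity, write $\nu(y)=\#\{n:a_n\leq y\}$. Given a nonincreasing sequence $\{\psi_n\}\subset(0,1]$ tending to $0$, we ask for a set $S$ that avoids the affine copies of $\{a_n\}$ and satisfies
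\begin{equation}\label{eq:rate}
|[y,y+1]\setminus S|\leq\psi_{\nu(|y|)}\qquad\text{whenever }|y|\geq a_1.
\end{equation}
Yip \cite[Proposition 3.1]{Yip} observed that no such set exists if $\sum\psi_n<\infty$. We prove the following in the opposite direction.

\begin{thm}\label{thm:rate}
Let $\{a_n\}$ and $\{\psi_n\}$ be as above, and suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\inf_n a_{n+1}/a_n>1$ and $\sum_{n}n^{-2}\exp(\psi_1+\dots+\psi_n)=\infty$;
\item $a_{n+1}-a_n\geq1$ for all $n$, and $\psi_n=n^{-\theta}$ for some $\theta\in(0,1/2)$.
\end{enumerate}
Then for each $\epsilon\in(0,1)$ there is a closed $(1-\epsilon)$-large set $S$ that satisfies \eqref{eq:rate} and omits infinitely many points of every affine copy of $\{a_n\}$.
\end{thm}

The series in (a) is the one in Shepp's criterion \cite{Shepp} for covering a circle by random arcs. It diverges for $\psi_n=1/n$.

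\begin{ex}
There is a $(1-\epsilon)$-large set $S$ with no affine copy of $\{2^n\}$ such that $|[y,y+1]\setminus S|=O(1/\log|y|)$ as $|y|\to\infty$. By Yip's observation, this bound cannot be divided by $(\log\log|y|)^{c}$ for any $c>1$.
\end{ex}

Theorem~\ref{thm:rate} does not answer Question~\ref{q:rate} in full. We do not know whether $\sum\psi_n=\infty$ suffices in (a), or whether (b) extends to all $\theta<1$.

Finally, one may hope that Theorem~\ref{thm:main} holds for every family that depends polynomially on finitely many parameters. In Section~\ref{sec:nonlinear} we disprove this, using a smoothing inequality of Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW}. It is enough to replace the translation $t$ by $t^n$.

\begin{thm}\label{thm:nonlinear}
For each $\epsilon\in(0,1)$ there are numbers $q_2,q_3,\ldots>1$ with the following property. If $a_1\geq1$ and $a_n\geq q_na_{n-1}$ for all $n\geq2$, then every $(1-\epsilon)$-large set contains $\{xa_n+t^n:n\in\N\}$ for some $x\in[1,2]$ and $t\in[0,1]$.
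\end{thm}

\textbf{Notation.} We write $|E|$ for Lebesgue measure, $\#E$ for cardinality, and $\T$ for $\R/\Z$. The distance from $u$ to the nearest integer is $\|u\|$. The upper Banach density of a measurable set $E\subset\R$ is
\[
d^*(E)=\limsup_{L\to\infty}\,\sup_{y\in\R}\frac{|E\cap[y,y+L]|}{L}.
\]
It is unchanged when $E$ is dilated by a nonzero factor.

\medskip

\textbf{Outline of the paper.} Section~\ref{sec:tool} reduces our constructions to the construction of bounded sets. Section~\ref{sec:linear} contains the proofs of Theorem~\ref{thm:cover}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:poly}. Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rate} and Theorem~\ref{thm:nonlinear} in Section~\ref{sec:nonlinear}. The last three sections are independent of one another.

\section{A tool for assembling large sets}\label{sec:tool}

As in \cite{Yip}, we split the copies into countably many families and deal with each family in its own part of the line. Let $\psi\colon[0,\infty)\to(0,1]$ be nonincreasing. We call a family $\mathcal F$ of subsets of $\R$ \emph{$\psi$-avoidable} if, for all $Y>0$ and $\delta\in(0,1)$, there is a bounded open set $U\subset(Y,\infty)$ that meets every member of $\mathcal F$ and satisfies
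\begin{equation}\label{eq:avoidable}
|U\cap[y,y+1]|\leq\min\{\delta,\psi(y+1)\}\qquad\text{for all }y\geq0.
\end{equation}
When $\psi\equiv1$, we simply say \emph{avoidable}.

\begin{lem}\label{lem:glue}
Let $\mathcal F$ be a countable union of $\psi$-avoidable families, and let $\epsilon\in(0,1)$. There is a closed $(1-\epsilon)$-large set $S$ such that $B\setminus S$ and $(-B)\setminus S$ are unbounded for every $B\in\mathcal F$. Moreover, $|[y,y+1]\setminus S|$ is at most $\psi(|y|)$ for all $y$ and tends to $0$ as $|y|\to\infty$.
\end{lem}

\begin{proof}
List the families as $\mathcal F_1,\mathcal F_2,\dots$, each occurring infinitely often. Put $Y_1=1$. Given $Y_k$, take a set $U_k$ as in the definition, for $\mathcal F_k$ with $Y=Y_k$ and $\delta=\epsilon/k$. Then choose $Y_{k+1}>Y_k+2$ so that $U_k\subset(Y_k,Y_{k+1}-2)$. Let $S$ be the complement of $\bigcup_k(U_k\cup(-U_k))$.

A unit interval meets at most one of the sets $\pm U_k$, so the measure estimates follow from \eqref{eq:avoidable} and the monotonicity of $\psi$. Each $B\in\mathcal F$ meets $U_k$ for infinitely many $k$, and $-B$ meets the corresponding sets $-U_k$. Since $Y_k\to\infty$, the lemma follows.
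\end{proof}

\section{Avoiding the unbounded members of a linear family}\label{sec:linear}

For a finite set $\Xi\subset\R$ and $\eta>0$, define the \emph{Bohr set}
\[
B(\Xi,\eta)=\{u\in\R:\|\xi u\|<\eta\text{ for all }\xi\in\Xi\}.
\]
It is open, symmetric, and contains $0$. We have $B(\Xi,\eta)+B(\Xi,\eta')\subset B(\Xi,\eta+\eta')$, and $\lambda B(\Xi,\eta)=B(\lambda^{-1}\Xi,\eta)$ for $\lambda>0$. Our first lemma is a form of the Kronecker--Weyl theorem. The important feature is that the bound does not depend on the frequencies.

\begin{lem}\label{lem:bohr}
Let $k,q,s\in\N$, and let $\Theta_1,\dots,\Theta_k\subset\R$ have at most $s$ elements each. There are $\lambda_1,\dots,\lambda_k>0$ such that
\[
d^*\bigg(\R\setminus\bigcup_{i=1}^k\lambda_iB(\Theta_i,1/q)\bigg)\leq(1-q^{-s})^k.
\]
\end{lem}

\begin{proof}
Define $\iota_i\colon\R\to\T^{\Theta_i}$ by $\iota_i(u)=(\xi u)_{\xi\in\Theta_i}$. Let $G_i$ be the closure of its image, and let $\mu_i$ be the Haar probability measure on $G_i$. The set
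\[
O_i=\{g\in G_i:\|g_\xi\|<1/q\text{ for all }\xi\in\Theta_i\}
\]
is open in $G_i$, and $\iota_i^{-1}(O_i)=B(\Theta_i,1/q)$. Partition $\T^{\Theta_i}$ into at most $q^s$ half-open cubes of side $1/q$. One of them meets $G_i$ in a set $C$ with $\mu_i(C)\geq q^{-s}$. For any $g\in C$ we have $C-g\subset O_i$, so $\mu_i(O_i)\geq q^{-s}$.

Each character $\chi$ of $G_i$ satisfies $\chi(\iota_i(u))=\exp(2\pi\sqrt{-1}\,\gamma u)$ for some $\gamma$ in the countable group $\Gamma_i$ generated by $\Theta_i$. Since $\iota_i$ has dense image in $G_i$, we have $\gamma\neq0$ unless $\chi$ is trivial. Choose $\lambda_1,\dots,\lambda_k>0$ in turn so that
\[
\gamma_1/\lambda_1+\dots+\gamma_k/\lambda_k=0,\qquad\gamma_i\in\Gamma_i,
\]
has only the zero solution. This excludes countably many values at each step.

Let $G=\prod_iG_i$ and $\iota(u)=(\iota_i(u/\lambda_i))_{i\leq k}$. Every nontrivial character of $G$, composed with $\iota$, is an exponential with nonzero frequency. Its average over $[y,y+L]$ therefore tends to $0$ as $L\to\infty$, uniformly in $y$. By uniform approximation, the averages of $F\circ\iota$ tend to $\int_GF$, uniformly in $y$, for every continuous $F$ on $G$. Apply this to continuous majorants of the indicator of the closed set $Z=\prod_i(G_i\setminus O_i)$. We find that $d^*(\iota^{-1}(Z))$ is at most the Haar measure of $Z$, which is at most $(1-q^{-s})^k$. The set $\iota^{-1}(Z)$ is the one in the statement.
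\end{proof}

To prove Theorem~\ref{thm:cover} by induction, we strengthen it: the sets are required to remain sparse after a Bohr set of bounded complexity is added to them.

\begin{prop}\label{prop:cover}
For all $d\in\N$ and $\delta\in(0,1)$ there are $N,r,q\in\N$ with the following property. For any nonzero linear forms $\ell_1,\dots,\ell_N$ on a $d$-dimensional real vector space $W$, there are sets $T_n\subset\R$ and $\Xi_n\subset\R$, with $\#\Xi_n\leq r$, such that
\begin{enumerate}[label=(\roman*)]
\item every $w\in W$ satisfies $\ell_n(w)\in T_n$ for some $n\leq N$;
\item $d^*\big(T_n+B(\Xi_n,1/q)\big)\leq\delta$ for every $n\leq N$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets in (ii) are open, and hence measurable. For any index $n$ not mentioned in the constructions below, we take $T_n=\Xi_n=\emptyset$. Put $m=\lceil3/\delta\rceil$. We prove the proposition by induction on $d$, with $q=4^{d-1}m$.

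Suppose first, in any dimension, that $m$ of the forms are proportional, say $\ell_j=c_j\ell_1$ for $1\leq j\leq m$. Set
\[
T_j=c_j\Big(\Z+\Big[\frac{j-1}{m},\frac jm\Big]\Big),\qquad\Xi_j=\{1/c_j\}.
\]
Then (i) holds, and the density in (ii) is at most $1/m+2/q\leq\delta$. In particular, this settles the case $d=1$, with $N=m$ and $r=1$.

Now let $d\geq2$, and let $N'$, $r'$, and $q'=q/4$ be the parameters for $d-1$ and the same $\delta$. Put $s=N'r'$, choose $k\in\N$ with $(1-q^{-s})^k\leq\delta$, and set
\[
N=kN'+m,\qquad r=ks.
\]
Let $H=\ker\ell_N$, and fix $e\in W$ with $\ell_N(e)=1$. By the previous paragraph, we may assume that fewer than $m$ of the forms vanish identically on $H$. We can therefore choose disjoint sets $J_1,\dots,J_k\subset\{1,\dots,N-1\}$, each of size $N'$, such that $\ell_n|_H\neq0$ for all $n\in\bigcup_iJ_i$.

Apply the induction hypothesis on $H$ to each of these groups. We obtain sets $T_n'$ and $\Xi_n$, with $\#\Xi_n\leq r'$, such that for every $i$,
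\begin{equation}\label{eq:induction}
H\subset\bigcup_{n\in J_i}\ell_n^{-1}(T_n')\qquad\text{and}\qquad d^*\big(T_n'+B(\Xi_n,4/q)\big)\leq\delta\quad(n\in J_i).
\end{equation}
Let $\Theta_i=\bigcup_{n\in J_i}\ell_n(e)\,\Xi_n$, so that $\#\Theta_i\leq s$. Since $H$ is invariant under dilations, \eqref{eq:induction} remains true if we replace $(T_n',\Xi_n)$ by $(\lambda_iT_n',\lambda_i^{-1}\Xi_n)$ for all $n\in J_i$, where $\lambda_i>0$. This replaces $B(\Theta_i,1/q)$ by $\lambda_iB(\Theta_i,1/q)$. By Lemma~\ref{lem:bohr}, we may thus assume that
\[
E=\R\setminus\bigcup_{i=1}^kB(\Theta_i,1/q)\qquad\text{satisfies}\qquad d^*(E)\leq\delta.
\]
Define
\[
T_n=T_n'+B(\Xi_n,2/q)\quad\Big(n\in\bigcup_iJ_i\Big),\qquad
T_N=\R\setminus\bigcup_{i=1}^kB(\Theta_i,2/q),\qquad\Xi_N=\bigcup_{i=1}^k\Theta_i.
\]
All the sets $\Xi_n$ have at most $r$ elements.

To check (i), write $w=h+ue$ with $h\in H$ and $u=\ell_N(w)$. If $u\in T_N$, we are done. Otherwise $u\in B(\Theta_i,2/q)$ for some $i$, which means that $u\ell_n(e)\in B(\Xi_n,2/q)$ for every $n\in J_i$. By \eqref{eq:induction}, some $n\in J_i$ satisfies $\ell_n(h)\in T_n'$. For this $n$ we have $\ell_n(w)=\ell_n(h)+u\ell_n(e)\in T_n$.

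For $n\in J_i$, property (ii) follows from \eqref{eq:induction} and the inclusion $T_n+B(\Xi_n,1/q)\subset T_n'+B(\Xi_n,3/q)$. For $n=N$, let $u\in T_N$ and $v\in B(\Xi_N,1/q)$. If $u+v$ belonged to some $B(\Theta_i,1/q)$, then $u$ would belong to $B(\Theta_i,2/q)$, contrary to the definition of $T_N$. Hence $T_N+B(\Xi_N,1/q)\subset E$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Apply Proposition~\ref{prop:cover} with $\delta/2$ in place of $\delta$. The open set $O_n=T_n+B(\Xi_n,1/q)$ contains $T_n$. If $L$ is large enough, then $|O_n\cap[y,y+L]|\leq\delta L$ for all $y\in\R$ and $n\leq N$. So $U_n=L^{-1}O_n$ has measure at most $\delta$ in every unit interval. For $w\in\R^d$, property (i) applied to $Lw$ gives an $n$ with $\ell_n(w)\in U_n$.
\end{proof}

Theorem~\ref{thm:cover} uses a different set for each form. Unboundedness lets us place these sets in separate parts of the line, so that their densities do not add up.

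\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a set $K\subset V$ \emph{good} if the family $\{f(X):f\in K\}$ is avoidable. The space $V$ is a countable union of finite-dimensional subspaces. By Lemma~\ref{lem:glue}, it is therefore enough to show that the unbounded members of any finite-dimensional subspace $W$ are covered by countably many sets $K\cup(-K)$ with $K$ good. We use induction on $d=\dim W$, the case $d=0$ being trivial.

Fix a norm $\|\cdot\|_W$ on $W$. For $a\in X$, let $\ell_a$ be the linear form $f\mapsto f(a)$. If these forms are bounded in the dual norm, then $W$ has no unbounded member. Otherwise, by compactness, there are points $a_n\in X$ such that the norms $M_n$ of $\ell_{a_n}$ are positive and tend to infinity, and $\ell_{a_n}/M_n$ converges to a form $\ell\neq0$. For $R\in\N$, let
\[
K_R=\{f\in W:\|f\|_W\leq R,\ \ell(f)\geq1/R\}.
\]
The sets $\pm K_R$ cover $W\setminus\ker\ell$, and the induction hypothesis applies to $\ker\ell$. It remains to show that each $K_R$ is good.

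Let $Y$ and $\delta$ be given. Since $f(a_n)/M_n\to\ell(f)$ uniformly on $K_R$, for all large $n$ we have
\[
f(a_n)\in I_n:=\big(M_n/(2R),\,2RM_n\big)\qquad\text{for every }f\in K_R.
\]
Choose a set $J$ of $N(d,\delta)$ such indices, so that the intervals $I_n$, $n\in J$, lie in $(Y,\infty)$ and have mutual distances greater than $1$. Apply Theorem~\ref{thm:cover} to the forms $\ell_{a_n}$, $n\in J$, and put $U=\bigcup_{n\in J}(U_n\cap I_n)$. This bounded open set has measure at most $\delta$ in every unit interval. For each $f\in K_R$ there is an $n\in J$ with $f(a_n)\in U_n$, and then $f(a_n)\in U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Apply Theorem~\ref{thm:main}, with $\epsilon/d$ in place of $\epsilon$, to the restrictions to $A$ of the real polynomials in $k$ variables. Call the resulting set $S_0$, and let $S=S_0^d$. In each translate of $[0,1]^d$, this set has measure at least $(1-\epsilon/d)^d\geq1-\epsilon$. If $P$ is unbounded on $A$, then so is one of its coordinates $P_i$. Hence $P_i(A)\not\subset S_0$, and so $P(A)\not\subset S$. The maps in (a) and (b) send unbounded sets to unbounded sets.
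\end{proof}

\section{Avoiding affine copies with a thin complement}\label{sec:rate}

In this section we prove Theorem~\ref{thm:rate}. By \emph{random arcs} of lengths $\alpha_1,\alpha_2,\ldots\in(0,1)$ we mean the open arcs $\omega_j+(0,\alpha_j)\subset\T$, where the $\omega_j$ are independent and uniformly distributed. We use the following theorem from \cite{Shepp}.

\begin{externaltheorem}[Shepp]\label{thm:shepp}
Random arcs of nonincreasing lengths $\alpha_1,\alpha_2,\dots$ cover $\T$ almost surely if and only if $\sum_nn^{-2}\exp(\alpha_1+\dots+\alpha_n)=\infty$.
\end{externaltheorem}

The next lemma recasts the construction in \cite[Lemma 2.1]{Yip} as a statement about random coverings, and allows arcs of unequal lengths.

\begin{lem}\label{lem:arcs}
Let $K\subset\R^2$ and $b_0<\dots<b_m$. Let $I_0,\dots,I_m$ be compact intervals such that $xb_j+t\in I_j$ for all $(x,t)\in K$. Let $p$ be the probability that random arcs of lengths $\alpha_1,\dots,\alpha_m$ fail to cover $\T$. For every $\eta>0$ there are open sets $U_j\subset I_j+(-1,1)$ such that
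\begin{enumerate}[label=(\roman*)]
\item $|U_0|\leq p|I_0|+\eta$, and $|U_j\cap I|\leq\alpha_j+\eta$ for all $j\geq1$ and all unit intervals $I$;
\item every $(x,t)\in K$ satisfies $xb_j+t\in U_j$ for some $j\in\{0,\dots,m\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\lambda$ so large that $\beta_j=\lambda/(b_j-b_0)\geq1/\eta$ for $1\leq j\leq m$. Let $Z$ be the closed set of $u\in I_0$ for which the arcs $\omega_j-\beta_ju+(0,\alpha_j)$ fail to cover $\T$. Each $u\in I_0$ lies in $Z$ with probability $p$. By Fubini's theorem, we can fix $\omega_1,\dots,\omega_m$ with $|Z|\leq p|I_0|$. Let $U_0\subset I_0+(-1,1)$ be an open set containing $Z$, with $|U_0|\leq|Z|+\eta$. For $j\geq1$, let
\[
U_j=\{y\in I_j+(-1,1):\beta_jy\in\omega_j+(0,\alpha_j)\pmod1\}.
\]
The condition on $\beta_jy$ has period $1/\beta_j\leq\eta$ in $y$, which gives (i).

Let $(x,t)\in K$, and suppose that $u=xb_0+t$ is not in $U_0$. Then $u\notin Z$, so $\lambda x\in\omega_j-\beta_ju+(0,\alpha_j)$ modulo $1$ for some $j\geq1$. Since $\beta_j(xb_j+t)=\lambda x+\beta_ju$, we conclude that $xb_j+t\in U_j$.
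\end{proof}

From now on, let $A=\{a_n\}$ and $\psi(y)=\psi_{\nu(y)}$, where $\psi_0=1$. By Lemma~\ref{lem:glue}, it suffices to cover $(0,\infty)\times\R$ by countably many sets $K$ for which the family $\{xA+t:(x,t)\in K\}$ is $\psi$-avoidable.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Choose $\kappa>1$ with $a_{n+1}\geq\kappa^2a_n$ for all $n$. We use the sets $K=[\kappa^j,\kappa^{j+1}]\times[-R,R]$, where $j\in\Z$ and $R\in\N$. Fix one of them, and let $Y$ and $\delta$ be given. For $(x,t)\in K$ we have
\[
xa_n+t\in I_n:=[\kappa^ja_n-R,\ \kappa^{j+1}a_n+R].
\]
The gap between $I_n$ and $I_{n+1}$ tends to infinity. Fix $C\in\N$ with $2C>j+1$. Choose $n_0$ so that, for all $n\geq n_0$, this gap exceeds $3$ and
\[
I_n\subset(Y+1,\infty),\qquad\max I_n+2<a_{n+C},\qquad\psi_{n+C}\leq\delta.
\]
A unit interval $[y,y+1]$ meets at most one of the sets $I_n+(-1,1)$ with $n\geq n_0$. If it meets the $n$th, then $y+1<a_{n+C}$, and so $\psi(y+1)\geq\psi_{n+C}$.

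The divergence of the series in (a) is unaffected if we delete finitely many initial terms of $\{\psi_n\}$ and renumber. By Theorem~\ref{thm:shepp}, the random arcs $\omega_n+(0,\psi_{n+C})$ with $n>n_0$ cover $\T$ almost surely. Their union is the union of the increasing sequence of open sets
\[
\bigcup_{n_0<n\leq N}\Big(\omega_n+\big(0,(1-1/N)\psi_{n+C}\big)\Big),\qquad N>n_0.
\]
Since $\T$ is compact, the probability $p_N$ that the $N$th set is not all of $\T$ tends to $0$. Fix $N$ with $p_N|I_{n_0}|<\psi_{n_0+C}$.

Apply Lemma~\ref{lem:arcs} to the points $a_{n_0},\dots,a_N$ and these shortened arcs, with $\eta$ sufficiently small. For each $n$ with $n_0\leq n\leq N$, we obtain an open subset of $I_n+(-1,1)$ with measure at most $\psi_{n+C}$ in every unit interval. The union $U$ of these sets lies in $(Y,\infty)$, satisfies \eqref{eq:avoidable}, and meets $xA+t$ for every $(x,t)\in K$.
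\end{proof}

For part (b) we distinguish between terms that are spread over many dyadic intervals and terms that are concentrated in one. In the second case we use a random selection of cells, as in \cite{Kolountzakis,KP}. We make the selection periodic in $\log y$, so that the number of events to be controlled does not depend on the size of the terms.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
We use the sets $K=\{(x,xs):1/R\leq x\leq R,\ |s|\leq R\}$, where $R\geq2$ is an integer. Fix $R$, $Y$, $\delta$, and $\gamma\in(\theta,1/2)$. Implied constants may depend on these numbers and on $A$.

There are arbitrarily large $M$ with $\nu(4RM)\leq(4R)^2\nu(M)$, since otherwise iteration would contradict the bound $\nu(y)\leq y$. Take such an $M$, sufficiently large, and put $N=\nu(M)$ and $Q=\lceil N^\gamma\rceil$. We construct an open set $U\subset(Y,3RM)$ that meets $xA+t$ for all $(x,t)\in K$ and has measure $O(1/Q)$ in every unit interval. If $[y,y+1]$ meets $U$, then $\psi(y+1)\geq(16R^2N)^{-\theta}$. As $\gamma>\theta$, this gives \eqref{eq:avoidable} for large $M$.

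\smallskip
\emph{Case 1: the terms $a_1,\dots,a_N$ occupy at least $\sqrt N$ of the intervals $[2^i,2^{i+1})$.}
For $b\geq2R$ and $(x,t)\in K$, we have $xb+t\in I(b):=[b/(2R),2Rb]$. Fix $b_0\in A$, independently of $M$, with $b_0>2R(Y+1)$. We can choose $b_1,\dots,b_m\in A\cap[1,M]$ with $b_{j}\geq8R^2b_{j-1}$ and $m\gg\sqrt N$. The intervals $I(b_j)$ have mutual distances greater than $3$.

A random arc of length $2/Q$ contains a given arc $[i/Q,(i+1)/Q]$ with probability $1/Q$. Hence $m$ such arcs fail to cover $\T$ with probability $p\leq Qe^{-m/Q}$, and this is $O(1/Q)$ because $\gamma<1/2$. We take $U$ to be the union of the sets given by Lemma~\ref{lem:arcs} with $\eta=1/Q$.

\smallskip
\emph{Case 2: some interval $[L,2L)$, with $L=2^i$, contains at least $\sqrt N$ of the terms $a_1,\dots,a_N$.}
Then $\sqrt N\leq L\leq M$. Put $H=8R+2$. Among these terms choose $b_1<\dots<b_m$, with consecutive differences greater than $2H$ and $m\gg\sqrt N$. Let $P=N^3$.

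We first find $\lambda\in[L,2L]$ such that the numbers $\lambda\log b_j$ have mutual distances greater than $H$ modulo $P$. For $j<j'$, put $D=L\log(b_{j'}/b_j)$, so that $D\geq(b_{j'}-b_j)/2>H$. If $\lambda$ is uniform in $[L,2L]$, then $\lambda\log(b_{j'}/b_j)$ is uniform in $[D,2D]$. It can lie within $H$ of $kP$, with $k\in\Z$, only if $1\leq k\leq3D/P$. So it lies within $H$ of $P\Z$ with probability at most $(3D/P)(2H/D)=6H/P$. There are at most $N^2$ pairs, so a suitable $\lambda$ exists.

The functions $\phi_j(s)=\lambda\log(b_j+s)$ are $4$-Lipschitz on $[-R,R]$, since $L>2R$. Consequently, for all $v\in\R$ and $|s|\leq R$, the points $v+\phi_j(s)$ have mutual distances greater than $2$ modulo $P$. Divide each of the $P$ intervals $[k,k+1)$ of $\R/P\Z$ into $Q$ equal half-open cells. Select one cell from each interval, uniformly and independently, and let $E$ be the union of the selected cells. For fixed $(v,s)$, the probability that none of the points $v+\phi_j(s)$ lies in $E$ is $(1-1/Q)^m$. There are $PQ(2RQ+1)$ pairs $(v,s)$ with
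\[
v\in(Q^{-1}\Z)/P\Z,\qquad s\in Q^{-1}\Z\cap[-R,R],
\]
and $PQ(2RQ+1)e^{-m/Q}<1$ for large $N$. So we can fix $E$ such that, for each of these pairs, some $v+\phi_j(s)$ lies in $E$.

Let $E'$ be the open $(3/Q)$-neighborhood of $E$, regarded as a periodic subset of $\R$. Rounding $v$ and $s$ to the nearest grid points moves $v+\phi_j(s)$ by at most $5/(2Q)$. Thus, for all $v\in\R$ and $|s|\leq R$, some $v+\phi_j(s)$ lies in $E'$. Define
\[
U=\{y\in(L/(2R),\,3RL):\lambda\log y\in E'\}.
\]
For large $M$ this is a subset of $(Y,3RM)$. If $(x,xs)\in K$, then all the points $x(b_j+s)$ lie in $(L/(2R),3RL)$, and $\lambda\log(x(b_j+s))=\lambda\log x+\phi_j(s)$. Hence one of them lies in $U$. Finally, the derivative of $\lambda\log y$ on this interval is between $1/(3R)$ and $4R$, and $E'$ has measure $O(1/Q)$ in every interval of length $4R$. So $U$ has measure $O(1/Q)$ in every unit interval.
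\end{proof}

\section{A nonlinear family that cannot be avoided}\label{sec:nonlinear}

We now prove Theorem~\ref{thm:nonlinear}. The sets constructed above depend on correlations between the terms of a copy at very fine scales. For the family $\{xa_n+t^n\}$, a smoothing inequality excludes such correlations. The use of smoothing to find nonlinear patterns goes back to Bourgain \cite{Bourgain88}.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and write
\[
\mathcal A(F_1,\dots,F_n)(z)=\int_0^1\prod_{i=1}^nF_i(z+t^ie_i)\,dt,\qquad z\in\R^n.
\]
We need the following case of \cite[Theorem 6.1]{KMPWW}, in the rescaled form recorded by Becker and Krause \cite[Section 2]{BK}.

\begin{externaltheorem}[Kosz--Mirek--Peluse--Wan--Wright]\label{thm:smoothing}
For each $n\geq2$ there are $C,\sigma>0$ with the following property. Let $\Omega\geq1$ and $F_1,\dots,F_n\in L^2(\R^n)\cap L^n(\R^n)$. If, for some $j$, the Fourier transform of $F_j$ vanishes on $\{\xi:|\xi_j|\leq\Omega\}$, then
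\[
\|\mathcal A(F_1,\dots,F_n)\|_{L^1}\leq C\Omega^{-\sigma}\prod_{i=1}^n\|F_i\|_{L^n}.
\]
\end{externaltheorem}

As in \cite{BK}, we transfer this to the line by lifting functions to $\R^n$. What matters for us is that the result is uniform in $a_1,\dots,a_n$.

\begin{lem}\label{lem:shift}
For all $n\geq2$ and $\delta>0$ there is $\rho\in(0,1]$ with the following property. For any $a_1,\dots,a_n\geq1$ and any Borel functions $g_1,\dots,g_n\colon\R\to[0,1]$, the integral
\[
\int_1^2\int_0^1\prod_{i=1}^ng_i(xa_i+t^i)\,dt\,dx
\]
changes by at most $\delta$ when one function $g_j$ is replaced by $g_j(\cdot+h)$ with $|h|\leq\rho$.
\end{lem}

\begin{proof}
Implied constants depend only on $n$. Let $|h|\leq1$ and $\Delta F=F(\cdot+he_j)-F$. Fix a Schwartz function $\varphi$ on $\R$ with $\widehat\varphi=1$ on $[-1,1]$. Given $F_1,\dots,F_n\in L^2\cap L^n$, let $G$ be the convolution of $F_j$, in the $j$th variable, with $\Omega\varphi(\Omega\,\cdot)$. Then $\|\Delta G\|_{L^n}\ll\Omega|h|\,\|F_j\|_{L^n}$. The function $\Delta(F_j-G)$ has $L^n$ norm $O(\|F_j\|_{L^n})$, and its Fourier transform vanishes where $|\xi_j|\leq\Omega$. We use H\"older's inequality for the first part and Theorem~\ref{thm:smoothing} for the second, and obtain
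\begin{equation}\label{eq:shift}
\|\mathcal A(F_1,\dots,\Delta F_j,\dots,F_n)\|_{L^1}\ll(\Omega|h|+\Omega^{-\sigma})\prod_{i=1}^n\|F_i\|_{L^n}.
\end{equation}

Let
\[
D(x)=\int_0^1\big(g_j(xa_j+t^j+h)-g_j(xa_j+t^j)\big)\prod_{i\neq j}g_i(xa_i+t^i)\,dt.
\]
For $x_0\in\R$, put $X(z)=x_0+\sum_kz_k/a_k$ and $F_i(z)=g_i(a_iX(z))\mathbf 1_{[-3,3]^n}(z)$. For $z\in[0,1]^n$, the function on the left of \eqref{eq:shift} equals $D(X(z))$. Therefore
\[
\int_{[0,1]^n}\Big|D\Big(x_0+\sum_kz_k/a_k\Big)\Big|\,dz\ll\Omega|h|+\Omega^{-\sigma}.
\]
Integrate over $x_0\in[1-n,2]$. Since $0\leq\sum_kz_k/a_k\leq n$, Fubini's theorem gives $\int_1^2|D(x)|\,dx\ll\Omega|h|+\Omega^{-\sigma}$. It remains to choose $\Omega$ large and then $\rho$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Put $p=(1-\epsilon)/2$. For $n\geq2$, define $\delta_n$ by $4n\delta_n=2^{-n-1}p^n$, let $\rho_n$ be given by Lemma~\ref{lem:shift} for $n$ and $\delta_n$, and set $q_n=1/(\rho_n\delta_n)$. Let $\{a_n\}$ be as in the statement.

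By the regularity of Lebesgue measure, every $(1-\epsilon)$-large set has a closed subset $S$ with measure at least $p$ in every unit interval. The sets
\[
Z_n=\{(x,t)\in[1,2]\times[0,1]:xa_i+t^i\in S\text{ for all }i\leq n\}
\]
are compact and decreasing, so it suffices to prove that $|Z_n|>0$ for each $n$. Integrating first in $x$, we have $|Z_1|\geq p\lfloor a_1\rfloor/a_1\geq p/2$.

Fix $n\geq2$, and define
\[
g(y)=\frac1{\rho_n}\int_0^{\rho_n}\mathbf 1_S(y+h)\,dh,\qquad\Phi(x,t)=\prod_{i<n}g(xa_i+t^i).
\]
By Lemma~\ref{lem:shift}, averaged over $h$, we can replace $\mathbf 1_S$ by $g$ in the first $n-1$ positions, one at a time, at a cost of $\delta_n$ each. Doing so with $g_n=\mathbf 1_S$, and then with $g_n=1$, gives
\begin{equation}\label{eq:replace}
|Z_n|\geq\iint\Phi(x,t)\mathbf 1_S(xa_n+t^n)-n\delta_n,\qquad\iint\Phi\geq|Z_{n-1}|-n\delta_n,
\end{equation}
where the integrals are over $[1,2]\times[0,1]$.

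The function $\Phi$ takes values in $[0,1]$ and is Lipschitz in $x$ with constant $na_{n-1}/\rho_n$. Fix $t$, and divide $[1,2]$ into intervals of length $1/a_n$ and a remainder of length less than $1/a_n$. On each full interval, $\mathbf 1_S(xa_n+t^n)$ has mean at least $p$, while $\Phi$ varies by at most $na_{n-1}/(\rho_na_n)\leq n\delta_n$. Since also $1/a_n\leq\delta_n$, we obtain
\[
\int_1^2\Phi(x,t)\mathbf 1_S(xa_n+t^n)\,dx\geq p\int_1^2\Phi(x,t)\,dx-2n\delta_n.
\]
Together with \eqref{eq:replace}, this yields $|Z_n|\geq p|Z_{n-1}|-4n\delta_n$. By induction,
\[
\frac{|Z_n|}{p^n}\geq\frac12-\sum_{k=2}^n2^{-k-1}>\frac14.
\]
Hence $\bigcap_nZ_n$ is nonempty, and any of its points $(x,t)$ has the required property.
\end{proof}

\end{document}
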